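\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\def\R{{\mathbb R}}
\def\d{\delta}
\def\e{\epsilon}
\def\g{\gamma}

\title{{\bf Unlocking a Polygonal Chain in 3D\\ May Require Cutting Half Its Joints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We study the pieces that result when a simple polygonal chain in 3D is cut
at some of its joints. The cuts {\em free\/} the chain if the pieces can be
separated and straightened, with link lengths fixed and without collisions.
Lubiw asked how many cuts are needed to free a chain of $n$ links in the
worst case. The known bounds are about $n/4$, from repeated copies of the
locked ``knitting needles'' chain, and about $n/2$, from cutting every second
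joint. We show that the answer is $n/2-o(n)$, and that a chain with random
vertices almost surely needs this many cuts. The proof shows that any
family of three-link chains that fills a set of positive measure finely
enough is locked.
\normalsize
\end{abstract}

\section{Introduction}
An {\em $n$-chain\/} is a polygonal path $P=(v_0,\ldots,v_n)$ in $\R^3$
whose {\em links\/} $v_iv_{i+1}$ meet only at the {\em joints\/}
$v_1,\ldots,v_{n-1}$ shared by consecutive links. A {\em motion\/} of one or
several chains moves the vertices continuously, keeps the length of each
link, and creates no new intersections. To {\em cut\/} a joint is to replace it
by two free ends, so that $k$ cuts leave $k+1$ {\em pieces}. A set of cuts
{\em frees\/} $P$ if the pieces can be moved until all are straight and as
far apart as we like. Let $\kappa(P)$ be the least number of cuts that frees
$P$, and let $\kappa(n)$ be the maximum of $\kappa(P)$ over all $n$-chains.

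Cuts are sometimes necessary. Biedl et al.~\cite{B+} and Cantarella and
Johnston~\cite{CJ} found a $5$-chain, the {\em knitting needles}, that cannot
be straightened. Lubiw then asked for the value of $\kappa(n)$; see
\cite{DLOS03} and \cite[Ch.~7]{DO}. Demaine, Langerman, O'Rourke and Snoeyink
\cite{DLOS02,DLOS03} showed that, for $n\ge5$,
$$
\lfloor (n-1)/4\rfloor \;\le\; \kappa(n) \;\le\; \lfloor (n-3)/2\rfloor .
$$
The lower bound comes from joining copies of the knitting needles end to
end. The question led to a study of which short chains can
interlock. For example, three $3$-chains can, while two $3$-chains together
with any number of $2$-chains cannot~\cite{DLOS02}. To our knowledge
neither of the constants $1/4$ and $1/2$ has been improved.

We prove that the right constant is $1/2$ (Theorem~\ref{main}).
Section~\ref{upper} recalls the upper bound. Any appreciably smaller set of cuts
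leaves a linear number of $3$-chains intact. We show that these
obstruct one another (Sections~\ref{needles}--\ref{dense}) when the vertices of
$P$ are random, however the cuts are placed (Section~\ref{random}).
We do not obtain the exact value of $\kappa(n)$, or a rate for the error term.
These and other questions are collected in Section~\ref{open}.

\subsection{Background}
We first recall the argument of~\cite{B+} for the knitting needles.
The two end links are so long that their tips never enter a ball containing
the rest of the chain. The chain can therefore be closed up outside the ball,
and the type of the resulting knot is an invariant of the motion.

We use an analogous invariant on a very large number of pairs of links at once. While the
tips of two links stay outside a slab in which the links pass each other, the links may
be extended to full lines, and the handedness of this pair of skew lines
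\cite{VD} is an invariant. In~\cite{B+} the tips are kept outside by the link
lengths alone. We cannot arrange that, because every link must serve as the
middle of one $3$-chain and as an end of two others. Instead we show that the
invariants themselves hold most of the tips in place.

Several other ideas have precedents. Linking arguments for short chains appear
in \cite{DLOS02,DLOS03}. Connelly, Demaine and Rote~\cite{CDR} prove planar
linkages locked by passing to a rigid, self-touching limit. Goaoc et
al.~\cite{G+} prove rigidity results for planar measures given the
orientations of random samples. Lemma~\ref{bip} is a special case of a
theorem of Bolker and Roth~\cite{BR}. The main difficulty here is that the
intact $3$-chains are selected by whoever places the cuts. They need not come
close to filling any open set, and some of them may really be able to escape.

\subsection{Measuring Families}
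We regard a $3$-chain $h=(w,x,y,z)$ as a point of $\R^{12}$, and call $wx$, $xy$,
$yz$ its links of {\em type\/} $1$, $2$, $3$. Two $3$-chains are {\em within
$\d$\/} if corresponding vertices are within distance $\d$. For infinitely many
$n$, let $H_n$ be a finite family of pairwise disjoint $3$-chains with vertices
in the unit cube. The sequence $H_n$ is {\em dense\/} if the measures that give
mass $1/n$ to each member of $H_n$ converge weakly to a nonzero, absolutely
continuous measure $\nu$.

For a subset $S$ of a Euclidean space, $|S|$ is its Lebesgue measure. A
{\em density point\/} of $S$ is a point at which $S$ has density $1$; by
Lebesgue's theorem almost every point of a measurable set is one. The letter $C$
denotes absolute constants, not always the same. A {\em proper\/} isometry is
one that preserves orientation.

\section{Chains Cut at Every Second Joint}\label{upper}
For completeness we repeat the basic upper bound of~\cite{DLOS03}. Cut
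$v_2,v_4,\ldots$. Each piece $S$ has at most two links, so it is star-shaped about
a point $o_S$, its joint or its midpoint. Translate $S$ by $(\sigma-1)o_S$, and
let $\sigma$ grow from $1$. For $\sigma>1$ the translate lies in the dilated piece
$\sigma S$ and avoids the two ends of $\sigma S$. Since the dilated pieces meet
only at their ends, there are no collisions. When the pieces are far apart, each
can be straightened. Hence:

\begin{lemma}\label{ub}
$\kappa(n)\le\lfloor (n-1)/2\rfloor$.
\end{lemma}

\section{Crossed Needles}\label{needles}
Fix a directed {\em base segment}. Give each point of $\R^3$ coordinates $(t,p)$,
where $t$ runs from $0$ to $1$ along the base segment and $p\in\R^2$ is the
perpendicular displacement. A line that is not perpendicular to the base segment is the
graph of a map $X(t)=(1-t)X(0)+tX(1)$. We identify the line with the $2\times2$
matrix $X$ whose columns are $X(0)$ and $X(1)$. These matrices form a copy of $\R^4$, with
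Euclidean norm $\|X\|$. Let $B(\rho)$ be its closed ball of radius $\rho$ about $0$.
Note that $|X(t)|\le\|X\|$ for $0\le t\le1$.

Two lines $X,Y$ are coplanar exactly when $\det(X-Y)=0$. Otherwise the sign of
$\det(X-Y)$ is the {\em handedness\/} of the two lines, directed by increasing
$t$. The handedness of directed skew lines is preserved by proper isometries.

\subsection{Two Needles}
A {\em needle\/} is a directed segment that starts in $t<1/10$ and ends in
$t>9/10$. Fix $\d>0$. Lines $X,Y$ {\em cross firmly\/} if $\|X-Y\|\ge100\d$
and $X(t_0)=Y(t_0)$ for some $t_0\in[1/5,4/5]$.

\begin{lemma}\label{two}
Let $X,Y$ cross firmly.
\begin{enumerate}
\item[(a)] If $X',Y'$ are coplanar lines within $2\d$ of $X,Y$, then they meet at a
point with $1/10<t<9/10$.
\item[(b)] Let two directed segments move continuously without meeting. Suppose that
at every moment some proper isometry takes them to needles on lines within
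$2\d$ of $X,Y$. Then their handedness is constant.
\end{enumerate}
\end{lemma}
\begin{pf}
Write $X(t)-Y(t)=(t-t_0)q$. Then $|q|\ge\|X-Y\|\ge100\d$. The component of
$X'(t)-Y'(t)$ in the direction of $q$ is at most $-10\d+4\d$ at $t=1/10$, and at
least $10\d-4\d$ at $t=9/10$. If $X',Y'$ are coplanar, these two values of
$X'(t)-Y'(t)$ are linearly dependent, so they point in opposite directions.
This gives (a). By (a) the segments in (b) are never coplanar.
\end{pf}

\subsection{Many Needles}
We will compare the initial and later positions of many needles and pass to a
limit. The limit is not known in advance to be a function, so we use a relation.
A {\em shift\/} is a compact set $R\subset\R^4\times\R^4$ with two properties:
\begin{enumerate}
\item $\|X'-X\|\le\d$ for all $(X,X')\in R$.
\item If $(X,X'),(Y,Y')\in R$, and $X,Y$ are at distance less than $\d$ from two
firmly crossing lines, then $\det(X-Y)\det(X'-Y')\ge0$.
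\end{enumerate}
We call $X'$ an {\em image\/} of $X$. A pair $(X,X')\in R$ is {\em surrounded\/} if, for every
closed neighborhood $O$ of $X'$, the line $X$ is a density point of the set of
lines that have an image in $O$. For such pairs the inequality becomes an
equation.

\begin{lemma}\label{meet}
Let $R$ be a shift.
\begin{enumerate}
\item[(a)] For almost every $X$, all pairs $(X,X')\in R$ are surrounded.
\item[(b)] If $(X,X')$ is surrounded, $(Y,Y')\in R$, and $X,Y$ cross firmly, then
$X'$ meets $Y'$.
\end{enumerate}
\end{lemma}
\begin{pf}
For each closed ball $O$ with rational center and radius, the lines with an image
in $O$ form a compact set. Applying Lebesgue's theorem to these countably many
sets gives (a).

For (b), the function $Z\mapsto\det(Z-Y)$ vanishes at $X$, and its gradient there
is nonzero because $X\ne Y$. So the set where it is positive has density $1/2$ at
$X$. Hence there are pairs $(Z_k,Z'_k)\in R$ tending to $(X,X')$ with
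$\det(Z_k-Y)>0$. Property~2 gives $\det(X'-Y')\ge0$ in the limit. The set where
the function is negative gives the opposite inequality. Now apply
Lemma~\ref{two}(a).
\end{pf}

\subsection{Needles that Hold Their Neighbors}
We use the following fact repeatedly.
\begin{quote}
$(*)$ If three lines with linearly independent directions pass through a point,
then any line coplanar with each of them passes through that point.
\end{quote}
Otherwise the plane spanned by the line and the point would contain all three.

Say that a shift $R$ {\em fixes\/} a set $G$ of lines if $(X,X)\in R$ for almost
every $X\in G$. The next lemma shows that fixed lines pin down the lines of a
slightly larger ball. The important point is that the proportion of exceptions is
squared.

\begin{lemma}\label{grow}
There is an absolute constant $\g\in(0,1)$ with the following property. Let
$\d\le\g\rho/200$, and let $G\subset B(\rho)$ be measurable with
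$|B(\rho)\setminus G|\le\beta\rho^4$. Then there is a set
$G^+\subset B((1+\g)\rho)$, depending only on $G$ and $\rho$, such that
$$
|B((1+\g)\rho)\setminus G^+|\le C\beta^2\rho^4 ,
$$
and in any shift that fixes $G$, no line of $G^+$ has an image other than itself.
\end{lemma}
\begin{pf}
Replace $G$ by the set of its density points. If $R$ fixes $G$, then for {\em
every\/} $Y\in G$ the pair $(Y,Y)$ now belongs to $R$ and is surrounded.

Let $s,t$ range over $\{1/5,2/5,3/5,4/5\}$, and let $e_t$ be the unit vector in the
direction $(1-t,t)$. Thus $Xe_t=Ye_t$ means that $X$ and $Y$ meet at $t$. For
$s\ne t$,
$$
|Xe_s|^2+|Xe_t|^2\le(1+e_s\cdot e_t)\|X\|^2 .
$$
So there is $\lambda<1$ such that $|Xe_t|>\lambda\|X\|$ for at most one $t$. Choose
$\g$ with $\lambda(1+\g)\le1-\g$. Call $p\in\R^2$ {\em inner\/} if
$|p|\le(1-\g)\rho$. Then for each $X\in B((1+\g)\rho)$, at least three of the
four points $Xe_t$ are inner.

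For inner $p$, the set $\{Y\in B(\rho):Ye_t=p\}$ is a flat disk of radius
$\sqrt{\rho^2-|p|^2}\ge\g\rho$. Call an inner point $p$ {\em bad for $t$\/} if $G$
covers less than half of this disk. By Fubini's theorem, the points that are bad for $t$
have area at most $C\beta\rho^2$. Let $G^+$ consist of those $X\in B((1+\g)\rho)$
for which there is at most one $t$ with $Xe_t$ bad for $t$. For $s\ne t$ the map
$X\mapsto(Xe_s,Xe_t)$ is a linear isomorphism of $\R^4$. So the excluded set has
measure at most $C\beta^2\rho^4$.

Let $X\in G^+$ have image $X'$. For at least two values of $t$, the point $Xe_t$
is inner and not bad. Consider the disk belonging to one of them. The lines
within $\g\rho/2$ of $X$ cover at most a quarter of it. So we can pick three
noncollinear points of the disk that lie in $G$ and are farther than
$\g\rho/2\ge100\d$ from $X$. These are three lines through $(t,X(t))$ with
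independent directions, and each crosses $X$ firmly. By Lemma~\ref{meet}(b) they all meet
$X'$, and by $(*)$ we get $X'(t)=X(t)$. As this holds for two values of $t$, $X'=X$.
\end{pf}

\section{A Rigid Frame}\label{frame}
So far link lengths have played no role. To obtain a first set of fixed lines we
use a finite, self-touching arrangement of $3$-chains.

Take points $x_j$, $y_k$, $w_{jk}$, $z_{jk}$ for $1\le j,k\le10$. We require, for
$j=1,2$, that $x_{j+2}$ be interior to the segment $x_jw_{jj}$ and that $y_{j+2}$ be
interior to $y_jz_{jj}$. The {\em members\/} of the frame are the one hundred
$3$-chains $h_{jk}=(w_{jk},x_j,y_k,z_{jk})$.

There are two {\em fans\/} at $x_j$. One consists of the ten segments $x_jy_k$. The
other consists of the ten segments $x_jw_{jk}$, together with $x_jw_{j-2,j-2}$ if
$j\in\{3,4\}$. The two fans at $y_k$ are defined symmetrically. The segments of
a fan are links, or parts of links, of a single type.

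For any two segments $ab$ and $a\tilde b$ of one fan, give their plane the coordinates
$$
(s,u)\;\mapsto\; a+s(b-a)+u(\tilde b-b).
$$
The two segments are $u=0$ and $u=s$. We add two {\em braces}, the segments
$$
u=2s-1/2 \qquad\mbox{and}\qquad u=2/3-s \qquad (0\le s\le1),
$$
and give them the type of the fan. The first brace meets the two segments at $s=1/4$
and $s=1/2$, the second meets them at $s=2/3$ and $s=1/3$, and the braces meet each
other at $s=7/18$. These five pairs of lines are called {\em contacts}.

The frame is {\em generic\/} if:
\begin{enumerate}
\item[G1:] No member is planar. In each fan no two segments are parallel, and some three have
independent directions.
\item[G2:] For each $j$ the normals of the ten planes $w_{jk}x_jy_k$ span $\R^3$. For
each $k$ the same holds for the planes $x_jy_kz_{jk}$.
\item[G3:] No nonzero polynomial of degree at most $2$ vanishes at all the $x_j$, and
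the $y_k$ are not coplanar.
\end{enumerate}

A {\em $\d$-perturbation\/} replaces each member $h_{jk}$ by a $3$-chain $h'_{jk}$
within $\d$ that has the same link lengths. It also replaces the line of each brace by a line within
$\d$, measured with respect to a base segment chosen for its type. The two lines of each contact
must still meet. We do not assume that members that shared a joint still do so.

\begin{lemma}\label{rigid}
For each generic frame and all small enough $\d>0$, every $\d$-perturbation
satisfies $h'_{11}=Th_{11}$ and $h'_{22}=Th_{22}$ for a single isometry $T$.
\end{lemma}
\begin{pf}
Consider two segments of a fan. Their two perturbed braces meet, and so span a plane.
The perturbed line of either segment meets these braces in two distinct points, so
it lies in that plane. Thus the perturbed lines of a fan are pairwise coplanar.
By G1, three of them have independent directions. These three meet pairwise and do not
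lie in one plane, so they are concurrent. By $(*)$ the whole perturbed fan is concurrent.

Let $p$ and $q$ be the points of concurrence of the two fans at $x_j$. For each $k$,
the plane of the first two links of $h'_{jk}$ contains both $p$ and $q$. By G2,
$p=q$. The lines of these two links meet only at the first joint of $h'_{jk}$. So
this joint is the same point $x'_j=p$ for all $k$. In the same way the second joint of
$h'_{jk}$ is a point $y'_k$ that does not depend on $j$.

The middle links now give $|x'_j-y'_k|=|x_j-y_k|$ for all $j,k$. By G3 and
Lemma~\ref{bip} in the Appendix, some isometry $T$ takes each $x_j$ to $x'_j$
and each $y_k$ to $y'_k$. The line of the first link of $h'_{11}$ belongs to a fan at
$x_1$ and to a fan at $x_3$, so it contains $Tx_1$ and $Tx_3$. The link has kept
its length and has moved only slightly, so its tip is $Tw_{11}$. The other three tips
of $h_{11}$ and $h_{22}$ are treated identically.
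\end{pf}

\section{Locking a Dense Family}\label{dense}
Let $H_n$ be a dense sequence with limit measure $\nu$, let $\e>0$, and let a motion
of each $H_n$ be given. The plan is to stop the motion when a small fraction $\eta$
of the members in a certain ball have slipped out of place. The remaining members contain
approximations to many frames, so many of them have hardly moved. By Lemma~\ref{grow} they hold
all but a fraction $C\eta^2$ of the members in place, which is absurd if $\eta$ is
small. We carry this out in five steps.

\subsection{S0: Choice of Constants}
Let $\eta<1/10$ be a small absolute constant, to be specified in Step~S3. Choose a
nonplanar $3$-chain $h^*=(w^*,x^*,y^*,z^*)$ that is a Lebesgue point of the density
of $\nu$, and at which that density is positive. Its three links are our base segments.
For $h$ near $h^*$, let $\ell_i(h)\in\R^4$ be the line of its link of type $i$.

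Let $Q\subset\R^{12}$ be the closed Euclidean ball of radius $r$ about $h^*$. Let
$\mu$ be the uniform probability measure on $Q$, and let $\nu_Q$ be the restriction
of $\nu$ to $Q$, scaled to have mass $1$. For small $r$,
\begin{equation}\label{tv}
|\nu_Q(S)-\mu(S)|\le\eta^2 \quad\mbox{for all measurable } S\subset Q ,
\end{equation}
and all $3$-chains within $2r$ of $h^*$ are nonplanar and have needles as links.

Put $\rho=r/100$. Let $Q_0\subset Q$ be the product of the four balls of radius $\rho$
about $w^*,x^*,y^*,z^*$. To build a {\em random frame}, choose all the points
$w_{jk},x_j,y_k,z_{jk}$ independently and uniformly in the corresponding balls, except
that
$$
x_{j+2}=x_j+\rho(w_{jj}-x_j),\qquad y_{j+2}=y_j+\rho(z_{jj}-y_j)\qquad(j=1,2).
$$
The pair $(h_{11},h_{22})$ is then uniform in $Q_0\times Q_0$. In the Appendix we check
the following for small $r$.
\begin{enumerate}
\item[D1:] If $h$ is uniform in $Q$, then $\ell_i(h)\in B((1+\g/3)r)$. Its density is
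at most $Cr^{-4}$, and is at least $r^{-4}/C$ on $B((1-\g/3)r)$. If $h$ is uniform in
$Q_0$, the density of $\ell_i(h)$ is at least $r^{-4}/C$ on $B(\rho/2)$.
\item[D2:] Each member of the random frame lies in $Q$ and has density at most
$Cr^{-12}$. The line of each brace lies in $B(r/2)$ and has density at most $Cr^{-4}$.
\item[D3:] Almost surely the random frame is generic, and the two lines of each contact
are distinct and meet at a point with $1/5\le t\le4/5$.
\end{enumerate}
Fix such an $r$. Call a frame {\em sturdy\/} if all its contacts cross firmly and the
conclusion of Lemma~\ref{rigid} holds for all $\d$-perturbations. This condition is
semialgebraic, hence measurable, and by D3 its probability tends to $1$ as $\d\to0$.
Fix $\d\le\min(\e,\g\rho/400)$ so that the probability is at least $1-\eta$.

From now on we ignore the members of $H_n$ outside $Q$. About $\nu(Q)n$ members remain,
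and all fractions refer to these. The uniform distribution on them converges weakly to
$\nu_Q$. Hence, if $S_n$ are sets of members and $S$ is the closed set of all limits of
subsequences $h_n\in S_n$, then
\begin{equation}\label{port}
\limsup_n\,(\mbox{fraction of members in } S_n)\le\nu_Q(S).
\end{equation}

\subsection{S1: Stopping the Motion}
For members $g,h$ and a time $\tau$, let $d_\tau(g,h)$ be the least $d$ such that one
proper isometry takes the current positions of both $g$ and $h$ to within $d$ of their
initial positions. Let $D_\tau(h)$ be the least $d$ such that $d_\tau(g,h)\le d$ for at
least two thirds of the members $g$. Both quantities are continuous in $\tau$ and are initially zero. Let
$\d_0>0$ be small. We say that $h$ {\em slips\/} at the first time when $D_\tau(h)=\d_0$.

\begin{lemma}\label{align}
At each time $\tau$, one proper isometry takes all members that have not slipped before
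$\tau$ to within $C_1\d_0$ of their initial positions. Here $C_1$ depends only on $Q$.
\end{lemma}
\begin{pf}
The $3$-chains of $Q$ are uniformly nonplanar. So an isometry that moves the vertices of one of
them by at most $d$ moves the vertices of all of them by $O(d)$.

Fix a member $h_0$ that has not slipped before $\tau$, and a proper isometry $T_0$ that
returns it to within $\d_0$. Let $h$ be another such member. There is a member $g$ with
$d_\tau(g,h_0)\le\d_0$ and $d_\tau(g,h)\le\d_0$, realized by isometries $T_1$ and $T_2$.
Then $T_0T_1^{-1}$ moves the initial vertices of $h_0$ by at most $2\d_0$, and
$T_1T_2^{-1}$ does the same for $g$. Thus $T_0$ returns $h$ to within $O(\d_0)$.
\end{pf}

We choose $\d_0$ so small that, after this alignment, these members and their lines are
within $\d$ of their initial positions. We further require that this remain true after
applying any isometry that moves some $3$-chain of $Q$ by at most $C_1\d_0$, and that every
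such isometry be proper. The choice does not depend on $n$ or on the motion.

We claim that for large $n$, the fraction of members that ever slip is less than $\eta$.
Suppose not, and pass to a subsequence on which the claim fails. Let $\tau_n$ be the first time by
which a fraction at least $\eta$ has slipped. Call a member {\em early\/} if it slips at or
before $\tau_n$, and {\em late\/} if it does not slip before $\tau_n$. These form fractions
at least $\eta$ and $1-\eta$. Passing to a further subsequence, we may assume that the initial
positions of the early and the late members converge, in the Hausdorff metric, to compact sets
$E$ and $K$. By (\ref{port}) and (\ref{tv}),
$$
\nu_Q(E)\ge\eta,\qquad \mu(Q\setminus K)\le2\eta .
$$
Let $K_i=\ell_i(K)$. By D1,
\begin{equation}\label{Ki}
|B((1-\g/3)r)\setminus K_i|\le C\eta r^4 .
\end{equation}

A {\em limit position\/} is a compact set $R\subset Q\times\R^{12}$ such that:
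\begin{enumerate}
\item[R1:] Every $h\in K$ has an image, that is, some $h'$ with $(h,h')\in R$.
\item[R2:] Each image $h'$ is within $\d$ of $h$ and has the same link lengths.
\item[R3:] Each $R_i=\{(\ell_i(h),\ell_i(h')):(h,h')\in R\}$ is a shift.
\end{enumerate}
The sets built in the next two steps depend on $K$ but not on $R$. This matters, because in
Step~S4 we use them to decide which limit position to examine.

\subsection{S2: A Rigid Core}
\begin{lemma}\label{core}
There is a set $G\subset Q_0$ with $|Q_0\setminus G|\le C\eta|Q_0|$ that has the following
property. For each limit position there is an isometry $T$ such that almost every $h\in G$ has
$Th$ as its one and only image.
\end{lemma}
\begin{pf}
Call the random frame {\em present\/} if it is sturdy, its members lie in $K$, and the line of
each brace of type $i$ lies in $K_i$. There are boundedly many members and braces. So by D2 and
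(\ref{Ki}), the frame is present with probability at least $1-C\eta$. Let $W$ be the set of pairs
$(h,g)\in Q_0\times Q_0$ for which the frame is present with positive probability, given that
$(h_{11},h_{22})=(h,g)$. Then $W$ omits a fraction at most $C\eta$ of $Q_0\times Q_0$. Let $G$ be
the set of $h$ such that $(h,g)\in W$ for more than half of all $g\in Q_0$. Markov's inequality
gives the bound on $|Q_0\setminus G|$.

Now let $R$ be a limit position. Call a pair $(h,g)\in K\times K$ {\em rigid\/} if, for all images
$h'$ and $g'$, one isometry takes $h$ to $h'$ and $g$ to $g'$. By D2 and D1, all lines of the random frame
almost surely avoid the null sets of Lemma~\ref{meet}(a) for $R_1,R_2,R_3$. Suppose that they do,
and that the frame is present. Choose any images of its members and of the lines of its braces.
By Lemma~\ref{meet}(b) these form a $\d$-perturbation, so $(h_{11},h_{22})$ is rigid.
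Therefore almost every pair in $W$ is rigid.

It follows that almost every $h\in G$ forms a rigid pair with more than half of all $g\in Q_0$. Any
two such $h$ have a partner $g$ in common. An isometry is determined by its effect on the nonplanar
$3$-chain $g$, so one isometry serves for all these $h$ and all their images.
\end{pf}

\subsection{S3: Growing the Core}
\begin{lemma}\label{hold}
There is a set $U\subset Q$ with $\nu_Q(U)<\eta$ that has the following property. In each limit
position for which the isometry of Lemma~\ref{core} is the identity, no $h\in Q\setminus U$ has an
image other than itself.
\end{lemma}
\begin{pf}
Choose radii $\rho/2=\rho_0<\rho_1<\cdots<\rho_m=(1-\g/3)r$ with consecutive ratios at most $1+\g$,
where $m$ is an absolute constant. Fix a type $i$. Let $G_0$ be the part of $B(\rho_0)$ where the
image under $\ell_i$ of the uniform measure on $G$ has positive density. By D1 and
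Lemma~\ref{core}, $|B(\rho_0)\setminus G_0|\le C\eta r^4$. Using Lemma~\ref{grow} with radius
$\rho_k$, define
$$
G_{k+1}=G_k^+\cap K_i\cap B(\rho_{k+1}).
$$
By (\ref{Ki}) and induction, $|B(\rho_k)\setminus G_k|\le C\eta r^4$ for all $k\le m$. Put
$F_i=G_m^+$. Since $(1+\g)(1-\g/3)\ge1+\g/3$, this last application of Lemma~\ref{grow} gives
$$
|B((1+\g/3)r)\setminus F_i|\le C\eta^2r^4 .
$$
Let $U$ be the set of $h\in Q$ with $\ell_i(h)\notin F_i$ for some $i$. By D1 and (\ref{tv}),
$\nu_Q(U)\le C\eta^2$. This $C$ is absolute, and $\eta$ is chosen so that $C\eta<1$.

Let $R$ be a limit position as in the statement. Then $R_i$ fixes $G_0$. If $R_i$ fixes $G_k$, then
each line of $G_{k+1}$ has an image by R1, and this image is the line itself by Lemma~\ref{grow}.
So $R_i$ fixes $G_m$, and no line of $F_i$ has an image other than itself. Thus if $(h,h')\in R$ and
$h\notin U$, the links of $h'$ lie on the same three lines as those of $h$. The joints are
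intersections of these lines, so they agree. The tips then agree by R2.
\end{pf}

\subsection{S4: The Member that Cannot Slip}
Since $\nu_Q(E)\ge\eta>\nu_Q(U)$, there is some $h\in E\setminus U$. Choose early members $h_n\to h$,
and let $\sigma_n\le\tau_n$ be the time at which $h_n$ slips. Apply the isometry of
Lemma~\ref{align} at time $\sigma_n$. For each member that has not slipped before $\sigma_n$, record
the pair formed by its initial position and its aligned current position. These members include
$h_n$ and all the late members. Along a subsequence, the recorded sets converge in the Hausdorff
metric to a compact set $R$.

This set is a limit position. Conditions R1 and R2, and property~1 of a shift, are immediate. For
property~2 we may assume that $\det(X-Y)\ne0$. Then for large $n$ the two pairs are approximated by
distinct members. Neither has slipped before $\sigma_n$, so by Lemma~\ref{align} and the choice of
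$\d_0$, Lemma~\ref{two}(b) applies to their links up to that time. The links keep their
handedness, and the inequality follows in the limit.

Let $T$ be the isometry that Lemma~\ref{core} gives for $R$. It moves some $3$-chain of $Q$ by at
most $C_1\d_0$. By the choice of $\d_0$ we may compose all our alignments with $T^{-1}$, and the
previous paragraph still applies. So we may assume that $T$ is the identity.

Let $S_n$ be the set of recorded members that are not within $\d_0/2$ of their initial positions. By
Lemma~\ref{hold}, every limit of members of the sets $S_n$ lies in $U$. Hence, for large $n$, we have
$h_n\notin S_n$, and by (\ref{port}) the set $S_n$ holds a fraction less than $\eta$ of the members.
The unrecorded members form a fraction at most $\eta$. So $d_{\sigma_n}(g,h_n)\le\d_0/2$ for a
fraction at least $1-2\eta>2/3$ of the members $g$. This says that $D_{\sigma_n}(h_n)\le\d_0/2$,
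although $h_n$ slips at time $\sigma_n$.

This contradiction proves the claim of Step~S1. Applying Lemma~\ref{align} to the members that never
slip, and taking $\alpha=\nu(Q)/2$, we obtain:

\begin{theorem}\label{locked}
Let $H_n$ be a dense sequence of families of $3$-chains. There is an $\alpha>0$ such that the
following holds for every $\e>0$ and all large $n$. In any motion of $H_n$, some set of at least
$\alpha n$ members stays at all times within $\e$ of a congruent copy of its initial position, and
none of these members ever becomes planar.
\end{theorem}

\section{Cutting a Random Chain}\label{random}
Let $v_0,v_1,\ldots$ be independent uniform points of the unit cube, and let $P_n=(v_0,\ldots,v_n)$.
Almost surely no four of the points are coplanar, so each $P_n$ is a chain. Put
$h_i=(v_{i-1},v_i,v_{i+1},v_{i+2})$. When $i$ runs through one residue class modulo $4$, the $h_i$ are
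independent and uniform in $[0,1]^{12}$. By the strong law of large numbers, their empirical
distributions almost surely converge weakly to the uniform distribution, for each of the four
classes. Fix a sequence $v_0,v_1,\ldots$ with these properties.

Suppose that for some $\beta>0$ and infinitely many $n$, the chain $P_n$ is freed by at most
$(1/2-\beta)n$ cuts. For $1\le i\le n-2$, call $h_i$ {\em intact\/} if neither $v_i$ nor $v_{i+1}$ is
cut. An intact $h_i$ is part of a single piece. Each cut spoils at most two of the $h_i$, so at least
$2\beta n-2$ are intact. After passing to a subsequence, at least a quarter of these lie in one fixed
residue class modulo $4$. Let $H_n$ be the family of intact $h_i$ in that class.

Members of $H_n$ share no vertices. So they are disjoint, and any motion of the pieces is a motion of
$H_n$. Give each member mass $1/n$. Along a further subsequence these measures converge weakly to a
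measure $\nu$, which has mass at least $\beta/2$ and is at most one quarter of Lebesgue measure. Thus
$H_n$ is dense. By Theorem~\ref{locked}, for large $n$ no motion straightens all its members, so the
cuts do not free $P_n$ after all. Together with Lemma~\ref{ub}, this proves our main result:

\begin{theorem}\label{main}
If the vertices of $P_n$ are chosen independently and uniformly in a cube, then almost surely
$\kappa(P_n)/n\to1/2$. In particular,
$$
\kappa(n)=n/2-o(n).
$$
\end{theorem}

The lower bound used only that the pieces must be straightened, and not that they must be separated.

\section{Open problems}\label{open}
Theorem~\ref{main} determines the leading term in Lubiw's problem. Several finer questions remain:
\begin{enumerate}
\item Is $n/2-\kappa(n)$ bounded? Our proof uses compactness and gives no rate.
\item How fast does $n/2-\kappa(P_n)$ grow for the random chain $P_n$?
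\item Suppose that cuts may also be made in the interiors of links. Such a cut spoils three of the
$h_i$, so our argument gives only $n/3-o(n)$. Is $1/2$ still the right constant?
\item Can $\kappa(P)$ be approximated efficiently for a given chain $P$?
\end{enumerate}

\appendix
\section{Appendix}
\subsection{Bipartite Frameworks}
The following lemma is used in Section~\ref{frame}. We rely on the standard fact that infinitesimal
rigidity implies rigidity~\cite{AR}: if every assignment of velocities to the joints of a bar framework
that preserves the bar lengths to first order is an infinitesimal isometry, then every sufficiently
close framework with the same bar lengths is congruent to it.

\begin{lemma}\label{bip}
Let the points $x_j$ and $y_k$ satisfy G3. If $x'_j,y'_k$ are close enough to them, and
$|x'_j-y'_k|=|x_j-y_k|$ for all $j,k$, then one isometry takes each $x_j$ to $x'_j$ and each $y_k$
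to $y'_k$.
\end{lemma}
\begin{pf}
Let velocities $a_j,b_k$ satisfy $(x_j-y_k)\cdot(a_j-b_k)=0$ for all $j,k$. Let $c_j$ be any numbers
with $\sum c_j=0$ and $\sum c_jx_j=0$. Summing the equations with these weights gives
$$
\sum_j c_j\,x_j\cdot a_j\;=\;y_k\cdot\sum_j c_ja_j\qquad\mbox{for all } k .
$$
Since the $y_k$ are not coplanar, both sums vanish. So $a_j$ and $x_j\cdot a_j$ respect all affine
dependences among the $x_j$. That is, $a_j=Mx_j+m$ and $x_j\cdot a_j=f(x_j)$ for some matrix $M$,
vector $m$ and affine function $f$. The polynomial $x\cdot(Mx+m)-f(x)$ vanishes at every $x_j$, so by
G3 it is zero, and $M$ is skew-symmetric. After subtracting the infinitesimal isometry $x\mapsto Mx+m$
we have $a_j=0$ for all $j$. Then $b_k$ is orthogonal to every $x_j-y_k$, and so $b_k=0$.
\end{pf}

\subsection{Computation of Densities}
Here we verify D1--D3.

A segment with endpoints $(t_0,p_0)$ and $(t_1,p_1)$ lies on the line $X$ with
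$$
X(0)=\frac{t_1p_0-t_0p_1}{t_1-t_0},\qquad
X(1)=\frac{(t_1-1)p_0+(1-t_0)p_1}{t_1-t_0}.
$$
Let $\Phi$ be the map on segments, or on $3$-chains, that replaces $(p_0,p_1)$ by $(X(0),X(1))$ and
keeps all other coordinates. At the base segment, where $t_0=0$, $t_1=1$ and $p_0=p_1=0$, the
derivative of $\Phi$ is the identity. So within distance $r$ of that point, $\Phi$ is a diffeomorphism
that moves points by $o(r)$ and has Jacobian $1+o(1)$, as $r\to0$. The map $\ell_i$ is $\Phi$ followed
by an orthogonal projection onto $\R^4$. The set $\Phi(Q)$ lies between two balls of radii
$(1\pm o(1))r$. Its fibers over $\R^4$ therefore have volume at most $Cr^8$, and at least $r^8/C$ over
$B((1-\g/3)r)$. Likewise the fibers of $\Phi(Q_0)$ over $B(\rho/2)$ have volume at least $r^8/C$. This
gives D1. It also shows that a random segment within $r$ of the base segment, with density at most
$Cr^{-6}$, lies on a line with density at most $Cr^{-4}$.

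We turn to D2. For small $r$ all links have length less than $2$, so each point of the random frame is
within $3\rho$ of the corresponding vertex of $h^*$. The endpoints of a brace have the form
$a+u(\tilde b-b)$ and $b+u(\tilde b-b)$ with $|u|\le3/2$, so they are within $12\rho$ of the ends of
its base segment. As $\rho=r/100$, the members lie in $Q$ and the lines of the braces lie in $B(r/2)$.

Each member and each brace is a linear function of the independently chosen points. Translate all
independently chosen points of each of the four kinds by one vector for that kind. Then each vertex
of a member, and each endpoint of a brace, moves by the corresponding vector, up to an error of $C\rho$
times the longest of the four. So each of these linear functions has a right inverse of norm at most $C$. The
independent points are uniform in a product of boundedly many balls of radius $\rho$. Hence the members
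have density at most $Cr^{-12}$ and the braces have density at most $Cr^{-6}$, which gives D2.

Finally, each condition in G1--G3 fails only on the zero set of a nonzero polynomial in the
independently chosen points. (The dependent points cause no difficulty: with $x_j$ fixed, $x_{j+2}$ is
an invertible affine function of $w_{jj}$, and similarly for $y_{j+2}$.) So the frame is almost surely
generic, and then the two lines of each contact are distinct. They meet at a point with
$1/4\le s\le2/3$, where $t$ differs from $s$ or from $1-s$ by $o(1)$. This gives D3.

\begin{thebibliography}{DLOS03}
\small

\bibitem[AR79]{AR}
L.~Asimow and B.~Roth.
The rigidity of graphs, II.
{\em J. Math. Anal. Appl.}, 68:171--190, 1979.

\bibitem[BDD$^+$01]{B+}
T.~Biedl, E.~Demaine, M.~Demaine, S.~Lazard, A.~Lubiw, J.~O'Rourke, M.~Overmars, S.~Robbins,
I.~Streinu, G.~Toussaint, and S.~Whitesides.
Locked and unlocked polygonal chains in three dimensions.
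{\em Discrete Comput. Geom.}, 26:269--281, 2001. arXiv:cs/9910009.

\bibitem[BR80]{BR}
E.~D. Bolker and B.~Roth.
When is a bipartite graph a rigid framework?
{\em Pacific J. Math.}, 90:27--44, 1980.

\bibitem[CDR02]{CDR}
R.~Connelly, E.~D. Demaine, and G.~Rote.
Infinitesimally locked self-touching linkages with applications to locked trees.
In {\em Physical Knots}, Contemp. Math. 304, pages 287--311. AMS, 2002.

\bibitem[CJ98]{CJ}
J.~Cantarella and H.~Johnston.
Nontrivial embeddings of polygonal intervals and unknots in 3-space.
{\em J. Knot Theory Ramifications}, 7:1027--1039, 1998.

\bibitem[DLOS02]{DLOS02}
E.~D. Demaine, S.~Langerman, J.~O'Rourke, and J.~Snoeyink.
Interlocked open linkages with few joints.
In {\em Proc. 18th ACM Sympos. Comput. Geom.}, pages 189--198, 2002.

\bibitem[DLOS03]{DLOS03}
E.~D. Demaine, S.~Langerman, J.~O'Rourke, and J.~Snoeyink.
Interlocked open and closed linkages with few joints.
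{\em Comput. Geom. Theory Appl.}, 26:37--45, 2003.

\bibitem[DO07]{DO}
E.~D. Demaine and J.~O'Rourke.
{\em Geometric Folding Algorithms: Linkages, Origami, Polyhedra}.
Cambridge University Press, 2007.

\bibitem[GHJ$^+$15]{G+}
X.~Goaoc, A.~Hubard, R.~de~Joannis de~Verclos, J.-S. Sereni, and J.~Volec.
Limits of order types.
In {\em Proc. 31st Internat. Sympos. Comput. Geom.}, 2015.

\bibitem[VD90]{VD}
O.~Ya. Viro and Yu.~V. Drobotukhina.
Configurations of skew lines.
{\em Leningrad Math. J.}, 1:1027--1050, 1990.

\end{thebibliography}
\end{document}
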